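\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{remas}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\sE}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}

\title{The van der Waals--London expansion for arbitrarily many atoms}
\author{Claude}
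\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study $M$ neutral atoms whose nuclei are fixed at mutual distances at least $d$. The kinetic energy is pseudo-relativistic, critical charge included, or nonrelativistic. Under the usual neutrality and irreducibility conditions we prove the van der Waals--London law and the Axilrod--Teller--Muto correction with error $O(Md^{-10})$ for all $d\ge d_0$, where neither $d_0$ nor the constant depends on $M$. We then determine how far the expansion stays uniform. For identical atoms it holds up to an error $O(Md^{-23})$ for every $M$, and to all orders if $M\le cd^{36}$. For hydrogen no assumptions are needed and both exponents are optimal. For mixtures the exponents are $17$ and $27$, and they are optimal if some pair of atoms has a non-zero dispersion dipole.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

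Solid argon is held together by van der Waals--London forces. Its cohesive energy is computed by summing London's pair term and the three-body term of Axilrod, Teller and Muto \cite{AT,Mu} over a macroscopic number of atoms. To derive such a formula from the Schr\"odinger equation, one needs an error proportional to the number $M$ of atoms. It must also be valid once the distance $d$ between the atoms exceeds a bound that does not grow with $M$.

The known rigorous expansions do not reach this regime. Morgan and Simon \cite{MS} proved that the energy of two nonrelativistic atoms has an asymptotic series in $1/d$; see \cite{CCS} for its coefficients in the case of hydrogen. Lieb and Thirring \cite{LT} proved a universal attractive upper bound of order $d^{-6}$. Anapolitanos and Sigal \cite{AS} obtained the leading term for a fixed number of atoms. For two atoms, their hypotheses were weakened by Anapolitanos, Lewin and Roth \cite{ALR}.

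Two works are closest to this one. Barbaroux, Hartig, Hundertmark and Vugalter \cite{BHHV} treat a fixed system with pseudo-relativistic kinetic energy. They compute the expansion with error $O(d^{-10})$ and note that their method extends to higher orders. Anapolitanos \cite{A} tracks the dependence on $M$. For $N$ spinless nonrelativistic electrons and $d\ge CN^{4/3}$, he bounds the remainder after the London term by
\[
C\sum_{k<l}|X_k-X_l|^{-7}+CM^4d^{-9}(1+N^Ze^{-cd}),
\]
where $X_k$ are the nuclear positions and $Z$ is the largest nuclear charge. To our knowledge this is the best two-sided estimate with explicit dependence on $M$.

Here we remove every restriction on $M$ and obtain an error linear in $M$. One would like to have this to all orders in $1/d$. We show that this is false, and for hydrogen we find exactly where it fails.

We now describe the model. Fix a finite set $\cZ$ of positive integers, and let $T$ be either $\sqrt{1-\Delta}-1$ or $-\Delta/2$. In the first case assume $Ze^2\le 2/\pi$ for all $Z\in\cZ$. A configuration $X$ consists of nuclei of charges $Z_k\in\cZ$ at points $X_k\in\R^3$, $k\in\Lambda=\{1,\dots,M\}$. Put $R_{kl}=X_k-X_l$, and call $X$ \emph{$d$-separated} if $|R_{kl}|\ge d$ for $k\ne l$. With $N=\sum_kZ_k$, the Hamiltonian on $\bigwedge^NL^2(\R^3;\C^2)$ is
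\[
H_X=\sum_{i=1}^N\Big(T_i-\sum_k\frac{e^2Z_k}{|x_i-X_k|}\Big)+\sum_{i<j}\frac{e^2}{|x_i-x_j|}+\sum_{k<l}\frac{e^2Z_kZ_l}{|R_{kl}|}.
\]
Operators are Friedrichs extensions from $C_c^\infty$, and $E(X)=\inf\sigma(H_X)$. Let $H_{Z,n}$ be the Hamiltonian of one nucleus of charge $Z$ with $n$ electrons. Put $E_{Z,n}=\inf\sigma(H_{Z,n})$, $E_{Z,0}=0$ and $E_Z=E_{Z,Z}$.

\subsection{The uniform expansion}
We use two conditions.
\begin{itemize}
\item[1)] There is $\nu<0$ such that $E_{Z,n}-\nu n>E_Z-\nu Z$ for all $Z\in\cZ$ and $n\ne Z$.
\item[2)] For $Z\in\cZ$, the number $E_Z$ is an isolated eigenvalue of $H_{Z,Z}$, and its eigenspace is a single spin multiplet, of spin $s_Z$ say.
\end{itemize}
Let $\cH_k$ be the subspace of $\bigwedge^{Z_k}L^2(\R^3;\C^2)$ on which the total spin and its third component equal $s_{Z_k}$. On $\cH_k$ the operator $h_k=H_{Z_k,Z_k}-E_{Z_k}$ has a simple normalized ground state $\Omega_k$. There is $\gamma>0$, depending only on $\cZ$, $e$ and $T$, with $h_k\ge\gamma$ on $\Omega_k^\perp$. Put $H_0=\sum_kh_k$ and $\Omega=\bigotimes_k\Omega_k$. Let $G$ be the inverse of $H_0$ on $\Omega^\perp$, with $G\Omega=0$.

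Measure the electron positions of atom $k$ from its nucleus. Its charge distribution and dipole moment are $\rho_k=Z_k\delta_0-\sum_i\delta_{x_i}$ and $D_k=\int a\,d\rho_k(a)$. Taylor's formula gives the multipole expansion
\[
I_{kl}:=e^2\iint\frac{d\rho_k(a)\,d\rho_l(b)}{|R_{kl}+a-b|}\sim\sum_{n\ge3}I^{(n)}_{kl},
\]
where $I_{kl}^{(n)}$ is homogeneous of degree $-n$ in $R_{kl}$. Let $\cE_n(X)$ be the coefficient of $t^n$ in the formal Rayleigh--Schr\"odinger series for the lowest eigenvalue of $H_0+\sum_nt^n\sum_{k<l}I_{kl}^{(n)}$. By symmetry, $\cE_n=0$ for $n\le5$ and $n=7$, and
\begin{gather*}
\cE_6=-\sum_{k<l}\|G^{1/2}I^{(3)}_{kl}\Omega\|^2,\qquad
\cE_8=-\sum_{k<l}\|G^{1/2}I^{(4)}_{kl}\Omega\|^2,\\
\cE_9=\sum_{k,l,l'\text{ distinct}}\la GI^{(3)}_{kl}\Omega,\,I^{(3)}_{ll'}\,GI^{(3)}_{l'k}\Omega\ra .
\end{gather*}
These are the London, dipole--quadrupole and Axilrod--Teller--Muto terms. Define
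\[
\cR_K(X)=E(X)-\sum_kE_{Z_k}-\sum_{n<K}\cE_n(X),\qquad
p=\begin{cases}10&\text{if }|\cZ|=1,\\ 7&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Uniform van der Waals--London expansion]\label{T1}
Assume Conditions 1) and 2). There are $d_0,c_0>0$ and $C_1,C_2,\ldots$, depending only on $\cZ$, $e$ and $T$, with the following property. For every $d\ge d_0$, every $M$ and every $d$-separated configuration of $M$ nuclei, one has $|\cE_n(X)|\le C_nMd^{-n}$ for all $n$, and
\begin{equation}\label{main}
|\cR_K(X)|\le C_KMd^{-K}\qquad\text{whenever}\quad K\le 2p+3\quad\text{or}\quad M\le c_0d^{3p+6}.
\end{equation}
In particular, for every $M$,
\[
\Big|E(X)-\sum_kE_{Z_k}-\cE_6(X)-\cE_8(X)-\cE_9(X)\Big|\le C_{10}Md^{-10}.
\]
\end{theorem}

\begin{remas}\leavevmode
\begin{itemize}
\item Condition 1) is the neutrality condition of \cite{AS,BHHV}, imposed on all finite collections of atoms from $\cZ$. To see this, let $n>Z$ and $n'<Z'$. Neutrality for $Z'-n'$ atoms of charge $Z$ together with $n-Z$ atoms of charge $Z'$ gives
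\[
\frac{E_Z-E_{Z,n}}{n-Z}<\frac{E_{Z',n'}-E_{Z'}}{Z'-n'}.
\]
The left side is non-negative and tends to $0$ as $n\to\infty$, by \eqref{pauli} below. So some $-\nu>0$ lies strictly between all left and all right sides. The converse follows by summation.
\item Condition 2) is the irreducibility condition of \cite{AS,BHHV}. For subcritical charges the isolation of $E_Z$ is automatic \cite[Appendices A and B]{BHHV}. Both conditions hold for hydrogen (Appendix \ref{AppC}). We do not prove them for other atoms.
\item The theorem also holds for the lowest energy with total spin $S$, for each $S$ occurring in $\bigotimes_k\C^{2s_{Z_k}+1}$. For a fixed system, the other symmetry types of \cite{BHHV} are covered in Remark \ref{sym}.
\end{itemize}
\end{remas}

\subsection{Breakdown of the expansion}
Two atoms induce dipole moments of order $|R|^{-7}$ on each other \cite{HE,BW}. Their sum is the \emph{dispersion dipole} of the pair, defined in \eqref{pair} below. It vanishes for identical atoms. In that case a net dipole first appears for three atoms, at order $d^{-10}$ \cite{Ma}. This is the origin of the number $p$.

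\begin{theorem}[Optimality]\label{T2}
Suppose that either
\begin{itemize}
\item[(a)] $\cZ=\{1\}$, or
\item[(b)] Conditions 1) and 2) hold, and some pair of atoms from $\cZ$ has a non-zero dispersion dipole.
\end{itemize}
Then there are $c,C>0$ with the following property. For every $K>2p+3$, all $d\ge d_1(K)$ and every $M\ge Cd^{3p+6}$, there is a $d$-separated configuration of $M$ nuclei with
\[
\cR_K(X)\le-c\,Md^{-2p-3}.
\]
\end{theorem}

\begin{remas}\leavevmode
\begin{itemize}
\item For hydrogen the two theorems are unconditional and they match. The bound $|\cR_K|\le C_KMd^{-K}$ holds for all $M$ if and only if $K\le23$. For $K\ge24$ it holds when $M\le c_0d^{36}$ and fails when $M\ge Cd^{36}$.
\item Computations indicate that the hypothesis on the dipole in (b) holds for hydrogen and helium \cite{BW}. We have no proof of this.
\item The mechanism is the charge compensation known from polar crystals. A cube of $L^3$ cells, each with a dipole $d^{-p}$, carries a voltage of order $Ld^{-p-2}$. Once this exceeds the ionization energy, electrons move across the sample. They lower the energy by an amount of order $L^3d^{-2p-3}$, which perturbation theory does not see.
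\end{itemize}
\end{remas}

\noindent\textbf{Strategy of the proof of Theorem \ref{T1}.}
We compare $H_X$ with a weakly coupled system on $\bigotimes_k\cH_k$. The dipole--dipole interaction is not summable, so we cut it off at a length $\ell$ that is a power of $d$. The discarded part is of positive type. The remaining system is solved, uniformly in $M$, by the exponential ansatz of Kirkwood and Thomas \cite{KT}.

For the lower bound we localize each electron, as in \cite{BHHV}. We treat ions and stray electrons as classical charges, and use Onsager's smearing argument \cite{On} to extract their field energy. The neutral atoms respond to this field only through a small polarizability and their mean induced moments. The field energy absorbs the first effect. It absorbs the second up to $Md^{-2p-3}$. For the upper bound we localize the ground state of the weakly coupled system one atom at a time.

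Section \ref{S2} contains the localization and decay estimates, and Section \ref{S3} introduces the weakly coupled system. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}. The appendices contain the perturbation theory, the bounds on $\cE_n$, and the facts about hydrogen.

Throughout, $d$ is large and $r=d^{1/4}$. Constants never depend on $M$, $X$, $d$ or $\ell$, and $O(d^{-\infty})$ means $O(d^{-K})$ for every $K$. For the electron positions $x$ of one or several atoms we write $|x|=\sum_i|x_i|$.

\section{Localization error and exponential decay}\label{S2}

For bounded Lipschitz $\xi:\R^3\to\R^m$ put
\[
\cL_\xi[u]=\sum_a\la\xi_au,T\xi_au\ra-\operatorname{Re}\la|\xi|^2u,Tu\ra.
\]
In the nonrelativistic case this equals $\frac12\int|\nabla\xi|^2|u|^2$. In the pseudo-relativistic case, by \cite{LY} and \cite[Appendix C]{BHHV},
\begin{equation}\label{IMS}
\cL_\xi[u]=\frac1{4\pi^2}\iint\frac{K_2(|x-y|)}{|x-y|^2}\,|\xi(x)-\xi(y)|^2\,\overline{u(x)}u(y)\,dx\,dy .
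\end{equation}
Here $K_2$ is the modified Bessel function, and $K_2(|x|)e^{|x|/2}$ is integrable on $\R^3$. The next lemma restates bounds from \cite{BHHV} in the form we need.

\begin{lem}\label{Lims}
\begin{itemize}
\item[(a)] $|\cL_\xi[u]|\le C\Lip(\xi)^2\|u\|^2$.
\item[(b)] If $F$ is bounded and $\Lip(F)\le\frac12$, then $|\cL_{e^F}[u]|\le C\Lip(F)^2\|e^Fu\|^2$.
\item[(c)] Suppose that $\Lip(\xi)\le C/r$ and that $\xi$ is constant on each ball $B(X_k,r)$. Let $O$ be the complement of $\bigcup_kB(X_k,r/2)$. Then
\[
|\cL_\xi[u]|\le Cr^{-2}\|\one_Ou\|^2+Ce^{-r/4}\|u\|^2.
\]
\end{itemize}
\end{lem}

\begin{proof}
The nonrelativistic case is clear. Otherwise apply Young's inequality to \eqref{IMS}. For (b) use $|e^s-e^t|^2\le|s-t|^2e^{|s-t|}e^{s+t}$. For (c) note that the integrand vanishes unless $x,y\in O$ or $|x-y|\ge r/2$.
\end{proof}

For several electrons the error is the sum of the one-electron errors, with the other variables fixed. If $|\xi|\le\frac12$, then (a) applied to $(\xi,\sqrt{1-\xi^2})$ shows that multiplication by $\xi$ is bounded in the form norm of any semibounded Hamiltonian considered here. So these identities extend to the closed forms, also at critical charge.

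\begin{lem}\label{Ldec}
For each $m$ there are $b,C>0$ such that every system of at most $m$ atoms satisfies $\|e^{b|x|}\Omega\|\le C$, and $\|e^{a|x|}Gf\|\le C\|e^{a|x|}f\|$ for $0\le a\le b$.
\end{lem}

\begin{proof}
We use Agmon's argument. Choose $s$ with $\|\one_{|x|>s}\Omega\|\le\frac12$, and put $F=a\min\{(|x|-s)_+,n\}$. Let $H_0u=f$. Then $|\la\Omega,e^Fu\ra|^2\le2\|u\|^2+\frac12\|e^Fu\|^2$. Since $H_0\ge\gamma(1-|\Omega\ra\la\Omega|)$, Lemma \ref{Lims}(b) gives
\[
(\gamma/2-Ca^2)\|e^Fu\|^2\le2\gamma\|u\|^2+\|e^Fu\|\,\|e^Ff\|.
\]
Take $b$ small and let $n\to\infty$. Apply the result first to $u=\Omega$, and then to $u=Gf$, for which $H_0u=f-\la\Omega,f\ra\Omega$.
\end{proof}

We also need the inequality $\sqrt{-\Delta}-\frac2{\pi|x|}\ge c(-\Delta)^{1/4}-C$ of Solovej, S\o rensen and Spitzer; see \cite[Theorem 1.2]{Fr}. It shows that the form domain of $T-e^2Z/|x|$ embeds compactly in $L^2_{\rm loc}$. By Lemma \ref{Lims}(a), this operator therefore has no essential spectrum below $0$. The Pauli principle then gives, for each $\varepsilon>0$ and all $n$,
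\begin{equation}\label{pauli}
\sum_{i=1}^n\Big(T_i-\frac{e^2Z}{|x_i|}\Big)\ge-\varepsilon n-C_\varepsilon\qquad\text{on }\textstyle\bigwedge^nL^2(\R^3;\C^2).
\end{equation}

\section{The weakly coupled system}\label{S3}

\subsection{Perturbation theory}
An \emph{interaction} is a family $W=(W_Y)$ of bounded operators on $\bigotimes_{k\in Y}\cH_k$, indexed by the sets $Y\subset\Lambda$ with one or two elements. We also write $W$ for $\sum_YW_Y$, and put
\[
\|W\|_*=\max_k\sum_{Y\ni k}\|W_Y\|,\qquad\|W\|_\Sigma=\sum_Y\|W_Y\|.
\]

\begin{prop}\label{Plat}
There are $\varepsilon_0,C>0$, depending only on $\gamma$, and a holomorphic function $\sE$ on $\{\|W\|_*<\varepsilon_0\}$ with $|D\sE(W)[A]|\le C\|A\|_\Sigma$, such that the following holds. If $W$ is self-adjoint, then $\sE(W)$ is a simple eigenvalue of $H_0+W$, and the rest of the spectrum lies above $\sE(W)+\gamma/2$.
\end{prop}

The proof is in Appendix \ref{AppA}. Put $\omega_W(A)=D\sE(W)[A]$. For self-adjoint $W$ this is the ground state expectation of $A$.

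\begin{cor}\label{Cresp}
Let $W$ be self-adjoint with $\|W\|_*\le\varepsilon_0/4$. For arbitrary bounded self-adjoint operators $B_k$ on $\cH_k$,
\[
H_0+W+\sum_kB_k\ge\sE(W)+\sum_k\omega_W(B_k)-C\sum_k\|B_k\|^2 .
\]
\end{cor}

\begin{proof}
If $\|B_k\|>\varepsilon_0/4$, then $B_k\ge\omega_W(B_k)-8\|B_k\|^2/\varepsilon_0$. So we may assume $B_k=b_kU_k$ with $\|U_k\|=1$ and $0\le b_k\le\varepsilon_0/4$. For $0\le s\le1$, consider the symmetric matrix $\mathsf H_{kl}=D^2\sE(W+s\sum_jB_j)[U_k,U_l]$. Apply Cauchy's estimate to $D\sE(\cdot)[U_k]$ in the direction $\sum_l\pm U_l$, which has $\|\cdot\|_*=1$. This gives $\sum_l|\mathsf H_{kl}|\le C$. Hence $|\sum\mathsf H_{kl}b_kb_l|\le C\sum b_k^2$, and Taylor's formula completes the proof.
\end{proof}

Define the symmetric multilinear forms $\kappa(A_1,\dots,A_j)=D^j\sE(0)[A_1,\dots,A_j]$. For $\|W\|_*\le\varepsilon_0/2$, Cauchy's estimate and $\sE(W)=\int_0^1\omega_{sW}(W)\,ds$ give
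\begin{equation}\label{taylor}
\begin{split}
\omega_W(A)&=\sum_{0\le j<J}\frac1{j!}\,\kappa(A,\underbrace{W,\dots,W}_j)+O(\|A\|_\Sigma\|W\|_*^J),\\
\sE(W)&=\sum_{1\le j\le J}\frac1{j!}\,\kappa(\underbrace{W,\dots,W}_j)+O(M\|W\|_*^{J+1}).
\end{split}
\end{equation}
If $A_i$ acts on the atoms in $Y_i$, then $\kappa(A_1,\dots,A_j)$ has three properties.

\emph{Connectedness.} It depends only on the atoms in $\bigcup Y_i$, and it vanishes unless the sets $Y_i$ form a connected family. This is because the energy of uncoupled systems is additive.

\emph{Weighted bound.} It is a fixed linear combination of products of numbers $\la\Omega,A_{i_1}G^{n_1}A_{i_2}\cdots G^{n_{s-1}}A_{i_s}\Omega\ra$, by the Rayleigh--Schr\"odinger formulas. Let the $A_i$ be multiplication operators, and put $\|A\|_a=\sup e^{-a|x|}|A(x)|$. By Lemma \ref{Ldec} there is $a=a(j)>0$ with $|\kappa(A_1,\dots,A_j)|\le C_j\prod\|A_i\|_a$. So $\kappa$ extends to polynomially bounded functions. Define $\|\cdot\|_{*,a}$ like $\|\cdot\|_*$, using $\|\cdot\|_a$. Summing over connected families gives, for $A$ acting on one atom,
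\begin{equation}\label{conn}
\begin{split}
|\kappa(A,W_1,\dots,W_j)|&\le C_j\|A\|_a\prod_i\|W_i\|_{*,a},\\
|\kappa(W_1,\dots,W_j)|&\le C_jM\prod_i\|W_i\|_{*,a}.
\end{split}
\end{equation}

\emph{Symmetry.} It is unchanged if an element of $O(3)$ is applied to the coordinates of any one atom. Indeed, $O(3)$ commutes with $h_k$, and $\Omega_k$ is simple.

Let $\Theta_k$ count the electrons of atom $k$ with $|x_i|\ge r/2$. Then $\|\Theta_k\|_a\le Ce^{-ar/2}$. By \eqref{taylor} and \eqref{conn}, any $W$ consisting of multiplication operators satisfies
\begin{equation}\label{out}
\omega_W(\Theta_k)=O(d^{-\infty})\qquad\text{if }\|W\|_*\le Cr^{-2}.
\end{equation}

\subsection{The intercluster interaction}
Fix a smooth radial probability density $\sigma$ supported in $B(0,\frac12)$. Put
\[
\sigma_s=s^{-3}\sigma(\cdot/s),\qquad v_s=\sigma_s*|x|^{-1},\qquad u_s=\sigma_s*v_s,\qquad u_\infty=0.
\]
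By Newton's theorem, $0\le u_s,v_s\le|x|^{-1}$, with $u_s=v_s=|x|^{-1}$ for $|x|\ge s$. Their derivatives of order $j$ are $O((s+|x|)^{-1-j})$, and $u_s$ is of positive type.

We work in one of two cases:
\[
\text{(I)}\quad d^8\le\ell\le d^{12},\ M\text{ arbitrary};\qquad\qquad\text{(II)}\quad\ell=\infty,\ M\le d^{40}.
\]
In both cases, for every $y$ with $\operatorname{dist}(y,X)\ge d/2$,
\begin{equation}\label{log}
\sum_{k:\,|X_k-y|\le2\ell}|X_k-y|^{-3}\le Cd^{-3}\log d .
\end{equation}
Put $\tau=-e^2\nabla^2(|x|^{-1}-u_\ell)$. This matrix function is even and vanishes for $|x|\ge\ell$. It satisfies $|\tau|\le C|x|^{-3}$ and $|\nabla\tau|\le C|x|^{-4}$. Define
\begin{gather*}
J_{kl}=-e^2D_k\cdot\nabla^2u_\ell(R_{kl})D_l,\\
V^{(3)}_{kl}=I^{(3)}_{kl}-J_{kl}=D_k\cdot\tau(R_{kl})D_l,\qquad V^{(n)}_{kl}=I^{(n)}_{kl}\quad(n\ge4).
\end{gather*}
The coefficients of the screened problem are
\[
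\cE_n^\ell(X)=\sum_j\frac1{j!}\sum_{n_1+\dots+n_j=n}\kappa(V^{(n_1)},\dots,V^{(n_j)}),\qquad\text{so that}\quad\cE_n^\infty=\cE_n.
\]

\begin{lem}\label{Lcoef}
For all $M$, all $d$-separated $X$ and $d\le\ell\le\infty$, one has $|\cE_n^\ell(X)|\le C_nMd^{-n}$.
\end{lem}

This is proved in Appendix \ref{AppB}. Let $\chi(x)=\cos\vartheta(|x|/r)$ for $x\in\R^3$, where $\vartheta$ increases smoothly from $0$ on $[0,1]$ to $\pi/2$ on $[2,\infty)$. On atom $k$ put $\zeta_k=\prod_i\chi(x_i/2)$ and $\eta_k=(1-\zeta_k^2)^{1/2}$. Both have Lipschitz constant $O(1/r)$. From now on $W$ denotes the interaction
\[
W_{kl}=\zeta_k^2\zeta_l^2\,(I_{kl}-J_{kl}).
\]
By \eqref{log} and Taylor's formula, $\|W\|_*\le Cr^2d^{-3}\log d\le d^{-2}$. We write $\omega=\omega_W$.

\begin{lem}\label{Lexp}
For every $K$ one has $\sE(W)=\sum_{n<K}\cE_n^\ell(X)+O(Md^{-K})$. If $A$ is a symmetric function of the positions in atom $k$ with $|A|\le1+|x|^2$, then
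\begin{equation}\label{loc}
\omega(\zeta_k^2A)=\sum_{j\ge0}\frac1{j!}\sum_{n_1+\dots+n_j\le K}\kappa(A,V^{(n_1)},\dots,V^{(n_j)})+O(d^{-K-1/2}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{log}, $\|V^{(n)}\|_{*,a}\le Cd^{-n}\log d$. On the support of $\zeta_k\zeta_l$, the remainder of the multipole expansion after order $K\ge3$ is $O(|x|^K|R_{kl}|^{-K-1})$. Where $\zeta_k\zeta_l\ne1$ one has $|x|\ge2r$. Hence
\[
\Big\|W-\sum_{n\le K}V^{(n)}\Big\|_{*,a}\le Cd^{-K-1},\qquad\|(1-\zeta_k^2)A\|_a=O(d^{-\infty}).
\]
Insert this into \eqref{taylor} with $J$ large, and use \eqref{conn}. All terms of total order greater than $K$ are $O(d^{-K-1/2})$ per atom. This proves \eqref{loc} and $\sE(W)=\sum_{n\le K}\cE_n^\ell+O(Md^{-K-1/2})$. Lemma \ref{Lcoef} bounds the term $n=K$.
\end{proof}

\subsection{Induced moments}
Let $m_k=\omega(\zeta_k^2D_k)$.

\begin{lem}\label{Lmom}
\begin{itemize}
\item[(a)] One can write $m_k=m_k'+\sum_{l\ne k}m_{kl}$, where $|m_k'|\le Cd^{-p}$, $m_{kl}=-m_{lk}$ and $|m_{kl}|\le C|R_{kl}|^{-7}$.
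\item[(b)] Let $\phi$ be real and harmonic on $B(X_k,5r)$, and put
\begin{equation}\label{Bk}
B_k=e^2\zeta_k^2\int\phi(X_k+a)\,d\rho_k(a).
\end{equation}
Then $|\omega(B_k)-e^2m_k\cdot\nabla\phi(X_k)|\le Cd^{-6}\sup_{B(X_k,4r)}|\nabla^2\phi|$.
\end{itemize}
\end{lem}

\begin{proof}
Each term in \eqref{loc} is a sum over connected multigraphs with root $k$, whose edges are operators $V^{(n)}_{ll'}$ of order $n\ge3$. Each edge has mean zero under the rotations of either of its atoms. By symmetry, a graph therefore vanishes if a vertex other than $k$ lies on exactly one edge.

(b) Subtract the dipole term from $B_k$. What remains has rotational mean zero, and it is bounded by $C|x|^2\sup|\nabla^2\phi|$. Use \eqref{loc} with $K=6$. The only graphs that survive are double edges at $k$, and $\sum_l|R_{kl}|^{-6}\le Cd^{-6}$.

(a) Inversion of all electron coordinates multiplies $V^{(n)}$ by $(-1)^{n-1}$ and $D_k$ by $-1$. So only graphs with $\sum(n_i-1)$ odd contribute. Taking $K=7$ gives
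\begin{equation}\label{m7}
m_k=\sum_{l\ne k}f_{kl}+O(d^{-15/2}),\qquad f_{kl}=\kappa(D_k,V^{(3)}_{kl},V^{(4)}_{kl})=O(|R_{kl}|^{-7}).
\end{equation}
For $p=7$ this proves (a) with $m_{kl}=0$.

Now let all charges be equal, and take $K=10$. Let $m_{kl}$ be the sum of the graphs with vertex set $\{k,l\}$. These have order at least $7$. By inversion, $m_{kl}$ is an odd function of $R_{kl}$, so $m_{kl}=-m_{lk}$. Likewise $f_{kl}=-f_{lk}$.

Every other surviving graph has three vertices $k,l,l'$ and three edges, of orders $3,3,4$. It is either a triangle, or a single edge $kl$ followed by a double edge $ll'$. Let $\pi_k(l,l')$ be the sum of all these graphs on $\{k,l,l'\}$. Let $s$ and $s'$ be the shortest and the longest side of this triangle. We claim that
\begin{equation}\label{tri}
|\pi_k(l,l')|\le Cs^{-6}s'^{-4}.
\end{equation}
Two of the sides are at least $s'/2$. This gives the bound for the triangles, and for the graphs whose single edge has order $4$.

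In the remaining graphs the single edge has order $3$. The derivative of $\sE$ with respect to this edge is an expectation in a product state, so $\kappa$ factorizes. With $\alpha=2\la D_k^1\Omega,GD^1_k\Omega\ra>0$, where $D_k^1$ is a component of $D_k$, we get
\begin{equation}\label{lolli}
\kappa(D_k,V^{(3)}_{kl},V^{(3)}_{ll'},V^{(4)}_{ll'})=-\alpha\,\tau(R_{kl})f_{ll'}.
\end{equation}
If $|R_{ll'}|\ge s'/4$, this is $O(s^{-3}s'^{-7})$. Otherwise $|R_{ll'}|=s$, and we add the graph with $l$ and $l'$ exchanged. The sum is $-\alpha(\tau(R_{kl})-\tau(R_{kl'}))f_{ll'}=O(s\,s'^{-4}s^{-7})$. This proves \eqref{tri}. Summing \eqref{tri} over $l,l'$ gives
\begin{equation}\label{m10}
m_k'=\sum_{\{l,l'\}}\pi_k(l,l')+O(d^{-21/2})=O(d^{-10}).\qedhere
\end{equation}
\end{proof}

With $\ell=\infty$, the \emph{dispersion dipole} of the pair $k,l$ is
\begin{equation}\label{pair}
f_{kl}+f_{lk}=\kappa(D_k+D_l,I^{(3)}_{kl},I^{(4)}_{kl}).
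\end{equation}
In case (I) we will also use the function
\[
g(y)=\sum_{k<l}|R_{kl}|^{-7}\big|\sigma_\ell(y-X_k)-\sigma_\ell(y-X_l)\big|+d^{-6}\ell^{-4}\sum_k\one_{|y-X_k|\le\ell}.
\]
It satisfies $\|g\|_1\le CMd^{-6}\ell^{-1}$ and $\|g\|_\infty\le Cd^{-10}$. Hence
\begin{equation}\label{g}
\|g\|_2^2\le CMd^{-24}.
\end{equation}

\section{Proof of the uniform expansion}\label{S4}

\begin{prop}\label{Pcomp}
The difference $E(X)-\sum_kE_{Z_k}-\sE(W)$ is $O(Md^{-2p-3})$ in case (I). It is $O(Md^{-\infty})$ in case (II) if $M\le c_0d^{3p+6}$.
\end{prop}

\subsection{Lower bound}
Let $\chi_k=\chi(\cdot-X_k)$ and $\chi_0=(1-\sum_k\chi_k^2)^{1/2}$. The vector $(\chi_0,\dots,\chi_M)$ has Lipschitz constant $O(1/r)$, uniformly in $M$. Take a normalized antisymmetric $\Psi\in C_c^\infty$. For $\beta:\{1,\dots,N\}\to\{0,\dots,M\}$ put $\Psi_\beta=\prod_i\chi_{\beta(i)}(x_i)\Psi$. Then $\sum_\beta\|\Psi_\beta\|^2=1$, and Lemma \ref{Lims}(c) gives
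\begin{equation}\label{imsN}
\la\Psi,H_X\Psi\ra\ge\sum_\beta\Big\la\Psi_\beta,\Big(H_X-Cr^{-2}\sum_i\one_O(x_i)\Big)\Psi_\beta\Big\ra-CNe^{-r/4}.
\end{equation}
Fix $\beta$ and let $n_k=|\beta^{-1}(k)|$. For $k\ge1$, nucleus $k$ and the electrons in $\beta^{-1}(k)$ form cluster $k$. The other $n_0$ electrons are called \emph{outer}. The function $\Psi_\beta$ is antisymmetric within each cluster. The spin operators of each cluster commute with all terms in \eqref{imsN}. So we may also fix the total spin of each cluster and its third component. Since $\sum_{k\ge1}(n_k-Z_k)=-n_0$,
\[
H_X-\sum_kE_{Z_k}=\sum_{k\ge1}\mathfrak h_k+|\nu|n_0+\sum_{\beta(i)=0}T_i+I_\beta,\qquad
\mathfrak h_k=H_{Z_k,n_k}-E_{Z_k}-\nu(n_k-Z_k).
\]
Here $I_\beta$ is the Coulomb energy of all pairs that do not lie in a common cluster.

Drop the kinetic energy of the outer electrons and fix their positions. Call cluster $k$ \emph{good} if $n_k=Z_k$, its spin is $s_{Z_k}$, and no outer electron lies in $B(X_k,d/2)$. Let $\cG$ be the set of good clusters. All nuclei and electrons outside the good clusters are called \emph{bad}, and $n_b$ is their number.

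\subsubsection{The bad particles}
For $k\notin\cG$, let $U_k$ be the internal Coulomb energy of cluster $k$, with $|x|^{-1}$ replaced by $u_r$. We claim that
\begin{equation}\label{bad}
\sum_{k\notin\cG}\mathfrak h_k+|\nu|n_0\ge\sum_{k\notin\cG}U_k+c\,n_b .
\end{equation}
Since $0\le u_r\le|x|^{-1}$, the operator $H_{Z_k,n_k}-U_k$ is bounded below by the left side of \eqref{pauli}. So $\mathfrak h_k-U_k\ge|\nu|n_k/2-C$. This is at least $c(n_k+1)$ when $n_k$ exceeds a constant $n_*\ge\max\cZ$.

For $n_k\le n_*$ we have $|U_k|\le C/r$. If the cluster has the wrong charge or the wrong spin, Conditions 1) and 2) give $\mathfrak h_k\ge c$. For the remaining clusters $\mathfrak h_k\ge0$, and each of them has its own outer electron in $B(X_k,d/2)$. There are thus at most $n_0$ of them, and the term $|\nu|n_0$ pays for them. This proves \eqref{bad}.

After \eqref{bad}, no kinetic energy of a bad particle is left. We can therefore fix the positions $y_j$ of all bad particles. Let $eq_j$ be their charges, and put
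\[
\phi=\sum_jq_j\,v_r(\cdot-y_j).
\]
Consider a pair of bad particles that occurs in $I_\beta$. If the charges have opposite signs, their distance is at least $r$, so $|x|^{-1}=u_r$ there. If they have the same sign, we use $|x|^{-1}\ge u_r$. Together with the $U_k$, the bad pairs therefore contribute at least
\begin{equation}\label{ons}
e^2\sum_{i<j}q_iq_j\,u_r(y_i-y_j)\ge\frac{e^2}{8\pi}\|\nabla\phi\|_2^2-\frac{Cn_b}{r}.
\end{equation}
The localization error of the bad electrons in \eqref{imsN} is at most $Cr^{-2}n_b$.

\subsubsection{The good atoms}
The remaining variables belong to $\bigotimes_{k\in\cG}\cH_k$. On the support of $\Psi_\beta$ we have $\zeta_k=1$ for $k\in\cG$. Every $y_j$ is at distance at least $d/2$ from every good nucleus. So $\phi$ is harmonic on $B(X_k,d/3)$, and the bad particles act on atom $k\in\cG$ through the operator $B_k$ of \eqref{Bk}.

Since $u_\ell$ is of positive type, $\sum_{k,l\in\cG}J_{kl}\ge0$ when the diagonal is included. Hence
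\[
\sum_{k<l\in\cG}I_{kl}\ge W^\cG-CMr^2\ell^{-3},
\]
where $W^\cG$ is the restriction of $W$ to $\cG$. Put $B=\sum_{\cG}B_k$ and $B'=-Cr^{-2}\sum_\cG\Theta_k$. The operator on the good atoms is then bounded below, up to $CMr^2\ell^{-3}$, by
\[
\tfrac12(H_0+W^\cG+2B)+\tfrac12(H_0+W^\cG+2B').
\]
Apply Corollary \ref{Cresp} to the first bracket. For the second use \eqref{out} and
\[
\sE(W^\cG+2B')\ge\sE(W^\cG)+2\omega_{W^\cG+2B'}(B').
\]
With $\cF(\phi)=\sum_{k\in\cG}\omega_{W^\cG}(B_k)$, we obtain the lower bound
\[
\sE(W^\cG)+\cF(\phi)-C\sum_{k\in\cG}\|B_k\|^2-O(Md^{-\infty}).
\]
Here $\sE(W^\cG)\ge\sE(W)-\|W\|_*n_b$.

Let $F_k=\sup_{B(X_k,d/4)}|\nabla\phi|$. The mean value property gives
\begin{equation}\label{Fk}
\sum_{k\in\cG}F_k^2\le Cd^{-3}\|\nabla\phi\|_2^2 .
\end{equation}
Since $\|B_k\|\le CrF_k$, half of the field energy in \eqref{ons} absorbs $C\sum\|B_k\|^2$. Altogether, $E(X)-\sum_kE_{Z_k}-\sE(W)$ is bounded below by the infimum, over $\cG$ and the bad particles, of
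\begin{equation}\label{low}
\cF(\phi)+\frac{e^2}{16\pi}\|\nabla\phi\|_2^2+c\,n_b-CMr^2\ell^{-3}-O(Md^{-\infty}).
\end{equation}

\subsubsection{The mean polarization}
All sums in this step run over $\cG$. Lemma \ref{Lmom}, applied to the good atoms, gives $|\cF(\phi)|\le Cd^{-p}\sum_kF_k+C\mathcal S(\phi)$, with the seminorm
\[
\mathcal S(\phi)=\sum_{k<l}|R_{kl}|^{-7}|\nabla\phi(X_k)-\nabla\phi(X_l)|+d^{-6}\sum_k\sup_{B(X_k,4r)}|\nabla^2\phi| .
\]
Put $\phi_\ell=\sigma_\ell*\phi$ in case (I), and $\phi_\ell=0$ in case (II). Then $\phi-\phi_\ell=\sum_jq_jw(\cdot-y_j)$. The function $w$ vanishes for $|x|\ge\ell$ and satisfies $|\nabla w|\le C|x|^{-2}$ and $|\nabla^2w|\le C|x|^{-3}$. If $X_k$ is at least as close to $y_j$ as $X_l$ is, then
\[
|\nabla w(X_k-y_j)-\nabla w(X_l-y_j)|\le C|R_{kl}|\,|X_k-y_j|^{-3}\,\one_{|X_k-y_j|\le\ell}.
\]
This follows from the mean value theorem when $|R_{kl}|\le|X_k-y_j|/2$, and from the bound on $\nabla w$ otherwise. So \eqref{log} yields
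\[
\mathcal S(\phi-\phi_\ell)\le Cn_b\,d^{-9}\log d,
\]
which is absorbed by $c\,n_b$.

In case (I) we have $\mathcal S(\phi_\ell)\le C\int g|\nabla\phi|$. By \eqref{g} and \eqref{Fk},
\[
d^{-p}\sum_kF_k+\mathcal S(\phi_\ell)\le C(Md^{-2p-3})^{1/2}\|\nabla\phi\|_2 .
\]
Also $r^2\ell^{-3}\le d^{-23}$. Hence \eqref{low} is at least $-CMd^{-2p-3}$.

In case (II) we use instead
\[
d^{-p}\sum_kF_k\le Cd^{-p}\sum_j\sum_k|X_k-y_j|^{-2}\le Cd^{-p-2}M^{1/3}n_b\le Cc_0^{1/3}n_b .
\]
For small $c_0$ this is absorbed by $c\,n_b$, and \eqref{low} is at least $-O(Md^{-\infty})$. This proves the lower bounds in Proposition \ref{Pcomp}.

\subsection{Upper bound}\label{Sup}
Let $\psi$ be the normalized ground state of $H_0+W$. For each species fix a normalized, rotation invariant $\varphi_k\in\cH_k\cap C_c^\infty$. One is obtained by averaging an approximation of $\Omega_k$ over $SO(3)$. For $S\subset\Lambda$ put $\psi_S=\prod_{k\in S}\eta_k\prod_{k\notin S}\zeta_k\,\psi$, and define the mixed state
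\[
\Gamma=\sum_{S\subset\Lambda}\Big(\bigotimes_{k\in S}|\varphi_k\ra\la\varphi_k|\Big)\otimes\Tr_S|\psi_S\ra\la\psi_S| .
\]
It has trace one, and in it every electron is within $4r$ of its nucleus. Since $h_k\ge0$, Lemma \ref{Lims}(c) and \eqref{out} give
\[
\Tr\Gamma h_k=\la\zeta_k\psi,h_k\zeta_k\psi\ra+\la\varphi_k,h_k\varphi_k\ra\,\|\eta_k\psi\|^2\le\la\psi,h_k\psi\ra+O(d^{-\infty}).
\]
By Newton's theorem, an atom in the state $\varphi_k$ produces no mean field outside its support. So $\Tr\Gamma I_{kl}=\omega(\zeta_k^2\zeta_l^2I_{kl})$.

Attach any vector of $\bigotimes_k\C^{2s_{Z_k}+1}$, move the atoms to their positions, and antisymmetrize. No exchange terms arise. Indeed, a permutation that moves one electron to another ball moves at least two, whereas $T_i$ acts on a single electron; cf.\ \cite[Appendix F]{BHHV}. At critical charge, first approximate $\psi$ in the form norm of $H_0$ by functions in $H^{1/2}$. With $\tilde J_{kl}=\zeta_k^2\zeta_l^2J_{kl}$ we obtain
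\begin{equation}\label{up}
E(X)\le\sum_kE_{Z_k}+\sE(W)+\sum_{k<l}\omega(\tilde J_{kl})+O(Md^{-\infty}).
\end{equation}
This holds for every total spin that occurs in $\bigotimes_k\C^{2s_{Z_k}+1}$. In case (II) we have $J_{kl}=0$, and we are done.

In case (I), put $A(y)=\sum_k\sigma_\ell(y-X_k)\zeta_k^2D_k$. Adding the non-negative diagonal terms and using Plancherel's theorem gives
\[
\sum_{k<l}\tilde J_{kl}\le2\pi e^2\int|A(y)|^2\,dy .
\]
Let $A^a$ be a component of $A(y)$. The function $\zeta_k^2D_k$ has Lipschitz constant $O(1)$. So the gap in Proposition \ref{Plat} and Lemma \ref{Lims}(a) give
\[
\tfrac\gamma2\big(\omega((A^a)^2)-\omega(A^a)^2\big)\le\la A^a\psi,(H_0+W-\sE(W))A^a\psi\ra\le C\sum_k\sigma_\ell(y-X_k)^2 .
\]
The integral of the right side over $y$ is $O(M\ell^{-3})$.

By Lemma \ref{Lmom}(a), $|\omega(A(y))|\le Cd^{-p}\sum_k\sigma_\ell(y-X_k)+Cg(y)$. The sum over $k$ is bounded by $Cd^{-3}$ and has integral $M$. With \eqref{g}, it follows that $\sum_{k<l}\omega(\tilde J_{kl})\le CMd^{-2p-3}$. Proposition \ref{Pcomp} is proved. \qed

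\subsection{Removal of the cutoff}
We now prove Theorem \ref{T1}. The bound on $\cE_n$ is Lemma \ref{Lcoef}. If $M\le c_0d^{3p+6}$, then \eqref{main} follows from Proposition \ref{Pcomp} and Lemma \ref{Lexp} with $\ell=\infty$.

For general $M$ it suffices, by Lemma \ref{Lcoef}, to treat $K=2p+3$. Put $\ell_j=2^{-j}(2^jd)^{10}$ for $j\ge0$. If $2^j\le\lambda\le2^{j+2}$, then $\lambda X$ is $\lambda d$-separated, and the length $\lambda\ell_j$ falls under case (I). Moreover $\cE_n^{\lambda\ell}(\lambda X)=\lambda^{-n}\cE_n^\ell(X)$. Proposition \ref{Pcomp} and Lemma \ref{Lexp} therefore give
\begin{equation}\label{dy}
\Big|E(\lambda X)-\sum_kE_{Z_k}-\sum_{n<K}\lambda^{-n}\cE_n^{\ell_j}(X)\Big|\le CM(2^jd)^{-K}.
\end{equation}
Subtract the estimates for $j$ and $j+1$ on their common interval. The result bounds a polynomial of degree less than $K$ in the variable $2^j/\lambda\in[\frac14,\frac12]$. Its coefficients obey the same bound up to a constant, so
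\[
|\cE_n^{\ell_j}(X)-\cE_n^{\ell_{j+1}}(X)|\le CMd^{-K}2^{-j(K-n)},\qquad n<K .
\]
For fixed $X$ we have $\cE_n^\ell(X)\to\cE_n(X)$ as $\ell\to\infty$. Summing over $j$ gives $|\cE_n^{\ell_0}(X)-\cE_n(X)|\le CMd^{-K}$. Now \eqref{dy} with $j=0$ and $\lambda=1$ is \eqref{main}. \qed

\begin{rema}\label{sym}
Fix a system with subcritical charges and a symmetry type satisfying the hypotheses of \cite{BHHV}. The type fixes the total spin $S$. Let $\mu$ be the dissociation energy in this sector. Call a tuple of atomic spins \emph{minimal} if it couples to $S$ and the neutral atoms with these spins have total energy $\mu$. Each such tuple defines spaces $\cH_k$ with simple isolated ground states.

By \cite[Section 4.1]{BHHV}, every piece in \eqref{imsN} has energy at least $\mu+\delta-C/r$ for some $\delta>0$, unless all clusters are neutral and carry a minimal tuple. For the latter pieces, the proof above applies with $\cG=\Lambda$, $\phi=0$ and $\ell=\infty$. So the energy in this sector equals $\mu+\min\sE(W)+O(d^{-\infty})$, with the minimum taken over the minimal tuples. Lemma \ref{Lexp} then gives the expansion to all orders.
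\end{rema}

\section{Breakdown by charge transfer}\label{S5}

We prove Theorem \ref{T2}. Throughout, $\ell=\infty$. We will choose $L$ of order $d^{p+2}$, so all configurations fall under case (II). The constants $b_1,b_2,b_3$ are large and are fixed in this order.

\subsection{A polarized sample}
For three hydrogen atoms put $\Pi=\pi_1(2,3)+\pi_2(1,3)+\pi_3(1,2)$. This function of the three positions is homogeneous of degree $-10$. By Proposition \ref{Phyd} it does not vanish identically. In case (a), let $Y$ be a $1$-separated triple with $\Pi(Y)\ne0$. In case (b), let $Y$ be a $1$-separated pair with non-zero dispersion dipole. Define
\[
X^0=\bigcup_{z\in\{1,\dots,L\}^3}d\,(Y+b_1z),\qquad P=\sum_{k\in X^0}m_k=\sum_{k\in X^0}m_k'.
\]
In case (a), \eqref{m10} shows that $P$ is the sum of $\Pi$ over all triples, up to $O(L^3d^{-21/2})$. The copies of $Y$ contribute $L^3d^{-10}\Pi(Y)$. Every other triple has diameter at least $b_1d/2$. By \eqref{tri}, these triples contribute at most $CL^3d^{-10}/b_1$ in total. In case (b) the same argument applies to pairs, by \eqref{m7}. So for large $b_1$,
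\begin{equation}\label{P}
|P|\ge cL^3d^{-p}.
\end{equation}
Put $\hat P=P/|P|$. The sample lies in a ball $\mathcal B=B(0,C_0Ld)$, with room $5r$ to spare.

\subsection{The trial state}
Fix $Z\in\cZ$, and let $1\le Q\le L^2$ be an integer. Choose $Q$ points in $B(-b_2Ld\hat P,Ld)$ and $ZQ$ points in $B(b_2Ld\hat P,Ld)$, at mutual distances at least $cLdQ^{-1/3}$. This distance exceeds $d$. Let $X$ consist of $X^0$ and nuclei of charge $Z$ at the first $Q$ points.

In the trial state, the atoms of $X^0$ are in the state $\Gamma$ of Section \ref{Sup}, and the new nuclei are bare. Their $ZQ$ electrons sit at the other points, each in a translate of a fixed radial function in $C_c^\infty(B(0,1))$. The kinetic energy of these electrons is $O(Q)$. The Coulomb energy among all new particles is $O(Q^2/(Ld))$.

Let $e\phi$ be the potential of the new particles. By Newton's theorem, their interaction with the sample is $\cF(\phi)=\sum_{k\in X^0}\omega(B_k)$. As in \eqref{up},
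\[
E(X)\le\sum_{k\in X^0}E_{Z_k}+\sE(W^{X^0})+\cF(\phi)+\frac{CQ^2}{Ld}+CQ+O(L^3d^{-\infty}).
\]
We have $\sE(W^X)\ge\sE(W^{X^0})-Q$. So Lemma \ref{Lexp}, applied to $X$, gives
\begin{equation}\label{RK}
\cR_K(X)\le\cF(\phi)+\frac{CQ^2}{Ld}+CQ+C_KL^3d^{-K}.
\end{equation}
On $\mathcal B$,
\[
\nabla\phi=-2ZQ(b_2Ld)^{-2}\big(\hat P+O(1/b_2)\big),\qquad|\nabla^2\phi|\le CQ(Ld)^{-3}.
\]
By Lemma \ref{Lmom} and the antisymmetry of $m_{kl}$,
\[
\cF(\phi)=e^2\sum_km_k'\cdot\nabla\phi(X_k)+O\big(L^3d^{-6}\sup_{\mathcal B}|\nabla^2\phi|\big).
\]
Now use \eqref{P} and $|m_k'|\le Cd^{-p}$, and fix $b_2$ large. This yields
\[
\cF(\phi)\le-c_2QLd^{-p-2}+CQ\qquad\text{with }c_2>0.
\]
Take $L=\lceil b_3d^{p+2}\rceil$ with $b_3$ large, and $Q=\lfloor c_3L^2d^{-p-1}\rfloor$ with $c_3$ small. Then the terms of order $Q$ and $Q^2/(Ld)$ in \eqref{RK} use up at most half of the gain. For $K>2p+3$ and large $d$ we get
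\[
\cR_K(X)\le-cL^3d^{-2p-3}.
\]
The number $M_1$ of nuclei in $X$ is of order $L^3$, hence of order $d^{3p+6}$.

For $M\ge M_1$, take $\lfloor M/M_1\rfloor$ copies of $X$, add single atoms to reach $M$, and move all these pieces far apart. In the limit each $\cE_n$ is additive. The energy is subadditive, as one sees from compactly supported trial states. This proves Theorem \ref{T2}. \qed

\appendix

\section{Perturbation theory uniform in the number of atoms}\label{AppA}

We prove Proposition \ref{Plat}. The method goes back to Kirkwood and Thomas \cite{KT}, and we follow the form it takes in \cite{DK,Ya,BDL}. We include the proof because we need interactions of infinite range and the bound on $D\sE$.

For $S\subset\Lambda$ let $\cH^S=\bigotimes_{k\in S}\Omega_k^\perp\otimes\bigotimes_{k\notin S}\C\Omega_k$. Then $H_0\ge\gamma|S|$ on $\cH^S$. Write $v=\sum_Sv_S$ with $v_S\in\cH^S$, and put
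\[
\|v\|_1=\sum_S\|v_S\|,\qquad\tn v=\max_k\sum_{S\ni k}\|v_S\| .
\]
Let $\hat v_S$ act as $|v_S\ra\la\bigotimes_{k\in S}\Omega_k|$ on the factors in $S$, and as the identity on the others. Put $\hat v=\sum_S\hat v_S$. All these operators commute, and $\hat v\Omega=v$. With respect to $\|\cdot\|_1$, the operator $\hat v$ has norm at most $\|v\|_1$. An operator $A_Y$ on at most two atoms has norm at most $2\|A_Y\|$.

Let $t\perp\Omega$ with $\tn t\le1$. Write $\tilde A=e^{-\hat t}Ae^{\hat t}$ and $\mathsf Kv=[\tilde W,\hat v]\Omega$. Only those $t_S$ with $S\cap Y\ne\emptyset$ enter $\tilde A_Y$. So $\tilde A_Y$ has norm at most $2e^4\|A_Y\|$ with respect to $\|\cdot\|_1$, where $e$ is Euler's number in this line. It commutes with $\hat v_S$ if $S\cap Y=\emptyset$. Hence
\begin{equation}\label{A1}
\|\tilde A\Omega\|_1\le C\|A\|_\Sigma,\qquad\|\mathsf Kv\|_1\le C\|W\|_*\sum_S|S|\,\|v_S\| .
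\end{equation}

\emph{A contraction estimate.} We claim that $\tn{G\mathsf Kv}\le C\|W\|_*\tn v$. Expand $\mathsf Kv$ as the sum of the terms
\[
\frac1{j!}\,[\cdots[[W_Y,\hat v_{S_0}],\hat t_{S_1}],\dots,\hat t_{S_j}]\,\Omega,
\]
where every $S_i$ meets $Y$. Such a term has $\|\cdot\|_1$ at most $\frac{2^{j+2}}{j!}\|W_Y\|\,\|v_{S_0}\|\prod_{i\ge1}\|t_{S_i}\|$. It has components only on sets $S$ with $S\setminus Y=\bigcup_iS_i\setminus Y$. If $S\ne\emptyset$, then $|S|\ge|S_i|/3$ for every $i$.

Fix $k$ and sum over the components with $S\ni k$. Either $k\in Y$, or $k\in S_i$ for some $i$. The terms with $k\in Y$ are bounded by $\gamma^{-1}\|W\|_*2^{j+1}\tn v$ times $2^{j+2}/j!$. For $k\in S_i$, the sum over all $Y$ meeting $S_i$ gives a factor $|S_i|\,\|W\|_*$, and $G$ gives a factor $3/(\gamma|S_i|)$. These terms are thus bounded by $3\gamma^{-1}(j+1)\|W\|_*2^j\tn v$ times $2^{j+2}/j!$. Summing over $j$ proves the claim.

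\emph{The eigenvalue.} The map $t\mapsto-G\tilde W\Omega$ has derivative $-G\mathsf K$, and $\tn{GW\Omega}\le2\|W\|_*/\gamma$. For small $\varepsilon_0$ it is therefore a contraction of the ball $\{t\perp\Omega:\tn t\le1\}$. Its fixed point $t$ lies in the domain of $H_0$ and is holomorphic in $W$. Put $\sE(W)=\la\Omega,\tilde W\Omega\ra$, so that
\begin{equation}\label{A2}
H_0t+\tilde W\Omega=\sE(W)\Omega .
\end{equation}
We have $[H_0,\hat t]=\widehat{H_0t}$, and this operator commutes with $\hat t$. By \eqref{A2}, it follows that
\[
e^{-\hat t}(H_0+W-\sE(W))e^{\hat t}=H_0+\mathsf K.
\]
The right side annihilates $\Omega$. By \eqref{A1}, for small $\varepsilon_0$ and real $z\le\gamma/2$,
\begin{equation}\label{A3}
\|\mathsf K(H_0-z)^{-1}v\|_1\le\tfrac12\|v\|_1\qquad\text{for }v\perp\Omega.
\end{equation}
So the compression of $H_0+\mathsf K-z$ to $\Omega^\perp$ is invertible. Since $\Lambda$ is finite, $\|\cdot\|_1$ is equivalent to the Hilbert space norm. Thus the spectrum of $H_0+\mathsf K$ in $(-\infty,\gamma/2]$ consists of the simple eigenvalue $0$. This proves the spectral statement.

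\emph{The derivative.} Differentiating \eqref{A2} in the direction $A$ gives
\[
H_0\dot t+\mathsf K\dot t+\tilde A\Omega=D\sE(W)[A]\,\Omega .
\]
Project onto $\Omega^\perp$ and use \eqref{A3} with $z=0$. This gives $\|H_0\dot t\|_1\le2\|\tilde A\Omega\|_1$, and hence $\|\mathsf K\dot t\|_1\le\|\tilde A\Omega\|_1$. The component along $\Omega$ and \eqref{A1} now give $|D\sE(W)[A]|\le C\|A\|_\Sigma$. \qed

\section{Bounds on the coefficients}\label{AppB}

We prove Lemma \ref{Lcoef}. By scaling we may take $d=1$. Expand each $V^{(n)}_{kl}$ into monomials in the electron coordinates. Then $\cE_n^\ell$ is a fixed linear combination of sums
\[
\sum_{(k_v)}\ \prod_vf_v(k_v)\prod_{\epsilon=vv'}K_\epsilon(X_{k_v}-X_{k_{v'}}),
\]
one for each of finitely many connected multigraphs, with vertices $v$ and edges $\epsilon$. The atoms $k_v$ are distinct, and $f_v$ is the indicator function of a species. Each $K_\epsilon$ is an entry of $\tau$ or is $O(|R|^{-4})$. Set $K_\epsilon(0)=0$. Inclusion--exclusion removes the condition of distinctness, at the price of further sums of the same form.

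Call a function $f$ on $\Lambda$ \emph{moderate} if $\sum_k|f(k)|^q\le C_qM$ for all $q<\infty$. Products of moderate functions are moderate. The bridges of a graph divide it into a tree of bridgeless pieces. We sum over this tree starting from its leaves. It suffices to show that bridges and bridgeless pieces both preserve moderate functions.

\emph{Bridges.} The matrix $K_\epsilon(R_{kl})$ is bounded on $\ell^q(\Lambda)$ for $1<q<\infty$. This is clear if $K_\epsilon=O(|R|^{-4})$. Convolution with the distribution $\partial_a\partial_b(|x|^{-1}-u_\ell)$ is a multiple of a product of two Riesz transforms, composed with $1-\sigma_\ell*\sigma_\ell*$. It is therefore bounded on $L^q(\R^3)$, uniformly in $\ell$ \cite[Chapters II and III]{St}. Take its matrix elements between the disjointly supported functions $\sigma_{1/2}(\cdot-X_k)$. They agree with $-e^{-2}\tau_{ab}(R_{kl})$ up to $O((1+|R_{kl}|)^{-4})$. This proves the claim for $\tau$.

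\emph{Bridgeless pieces.} Consider a piece with $v\ge2$ vertices. Given the atoms $k_1,\dots,k_v$, choose a spanning tree of minimal total length. Removing a tree edge defines a cut. Since there are no bridges, another edge crosses this cut, and by minimality it is at least as long. Each edge outside the tree is used in this way at most $v$ times. Hence the kernel $\mathcal K$ of the piece satisfies
\[
|\mathcal K(k_1,\dots,k_v)|\le C\sum_{\text{spanning trees}}\ \prod_{\epsilon\in\text{tree}}(1+|R_\epsilon|)^{-3-3/v}.
\]
So the sum of $|\mathcal K|$ over all arguments but one is bounded. By Jensen's inequality,
\[
\sum_{k_1}\Big|\sum_{k_2,\dots,k_v}\mathcal K\prod_{i}f_i(k_i)\Big|^q\le C\sum_{k_1,\dots,k_v}|\mathcal K|\sum_i|f_i(k_i)|^{qv}\le C_qM
\]
for moderate $f_i$. The last summation, at the root, gives $O(M)$. \qed

\section{The hydrogen atom}\label{AppC}

\begin{prop}\label{Phyd}
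For $\cZ=\{1\}$, Conditions 1) and 2) hold, and $\Pi$ does not vanish identically.
\end{prop}

\begin{proof}
\emph{Positivity.} For a set $\epsilon$ of Cartesian coordinates, let $\mathcal C_\epsilon$ be the cone of $L^2$ functions that are odd in these coordinates, even in the others, and non-negative on the positive orthant. Convolution with a Gaussian maps each non-zero element of $\mathcal C_\epsilon$ to an element that is strictly positive on the open orthant. The same holds for $e^{-tT}$, which is a mixture of such convolutions.

Now use Trotter's formula with the even potentials $-\min(e^2/|x|,n)$. Let $n\to\infty$, using the monotone convergence of forms \cite{Si}. We find, for one or two atoms, that $e^{-tH_0}$ also has this property. Hence so does $G=\int_0^\infty e^{-tH_0}dt$ when $\epsilon\neq\emptyset$. The same argument without parities shows that $e^{-tH_0}$ is positivity improving.

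\emph{The two conditions.} Since $T\le-\Delta/2$, we have $E_1<0$. By Section \ref{S2}, $E_1$ is an isolated eigenvalue. By the Perron--Frobenius theorem it is simple up to spin, with $\Omega_k\in\mathcal C_\emptyset$. This is Condition 2).

In the position variables,
\[
H_{1,2}-2E_1\ge\gamma(1-|\Omega\ra\la\Omega|)+\min\{1,e^2|x_1-x_2|^{-1}\}.
\]
The right side has a strictly positive infimum. Otherwise a minimizing sequence would converge to $\Omega$ up to phases, and the last term is positive on $\Omega$. For $n\ge3$ the Pauli principle gives $E_{1,n}\ge nE_1+\gamma(n-2)$. So there is $\delta>0$ with $E_{1,n}\ge nE_1+\delta(n-1)$ for all $n\ge2$. Condition 1) then holds for any $\nu$ with $E_1<\nu<\min\{0,E_1+\delta\}$.

\emph{The induced dipole $f_{12}$ is not zero.} Let $a$ and $b$ be the electron positions of atoms $1$ and $2$, and let $R_{12}=(0,0,1)$. Then $D_1=-a$ and
\begin{align*}
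I^{(3)}_{12}&=e^2(a_1b_1+a_2b_2-2a_3b_3),\\
I^{(4)}_{12}&=-e^2\big(3a_3a_1b_1+3a_3a_2b_2-\tfrac32(3a_3^2-|a|^2)b_3\big)+\cdots.
\end{align*}
The omitted terms are quadratic in $b$. They do not contribute to $f_{12}$, by inversion of atom $2$. By rotational symmetry there is a number $\beta$ such that
\[
\kappa\big(a_i,\ a_jb_m,\ (a\cdot Sa)b_n\big)=\beta\,S_{ij}\,\delta_{mn}
\]
for all traceless symmetric matrices $S$. The third component of $f_{12}$ is therefore $e^4(\frac32+\frac32+6)\beta=9e^4\beta$.

The three functions $a_3$, $a_1b_1$ and $a_3a_1b_1$ have mean zero in $\Omega$. So $\beta/2$ is the sum of $\la\Omega,A_1GA_2GA_3\Omega\ra$ over their six orderings $A_1,A_2,A_3$. Multiplication by a coordinate maps each cone $\mathcal C_\epsilon$ into another one. In each ordering, $G$ acts on cones with $\epsilon\ne\emptyset$, and $A_1\Omega$ and $GA_2GA_3\Omega$ lie in the same cone. So all six terms are strictly positive, and $\beta>0$.

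\emph{The function $\Pi$ is not zero.} Every coefficient of $I^{(n)}_{kl}$ is $|R_{kl}|$ times a rational function of $R_{kl}$. By the list of graphs in the proof of Lemma \ref{Lmom},
\[
\Pi=|R_{12}|F_{12}+|R_{13}|F_{13}+|R_{23}|F_{23}+|R_{12}||R_{13}||R_{23}|F,
\]
with rational functions $F_{kl}$ and $F$. The term $|R_{kl}|F_{kl}$ collects the graphs made of the single edge $kl$ and one double edge.

The three polynomials $|R_{kl}|^2$ are irreducible and pairwise non-proportional. The products of their square roots are therefore linearly independent over the rational functions. So $\Pi\equiv0$ would force $F_{13}\equiv0$. Let $X_2\to X_1$, with $X_1$ and $X_3$ fixed. By \eqref{lolli},
\[
|R_{13}|F_{13}=-\alpha\,\tau(R_{31})f_{12}+O(|R_{12}|^{-6}).
\]
The matrix $\tau(R_{31})$ is invertible, and $|f_{12}|=9e^4\beta|R_{12}|^{-7}$. Hence $F_{13}\not\equiv0$.
\end{proof}

\end{document}
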